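\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\title{Signed and mixed planar digraphs\\ need not be 2-colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\DEF}[1]{{\emph{#1\/}}}
\newcommand{\ZZ}{\mathbb{Z}_2}

\begin{document}

\maketitle

\begin{abstract}
The Two Colour Conjecture of Neumann-Lara asks for a partition of every oriented planar graph into two acyclic sets. We show that three natural strengthenings of it are false. There is an oriented planar graph on 24 vertices whose correspondence (DP) dichromatic number is three. This graph has no feedback arc set that is a forest. Finally, the conjecture fails once two edges may be traversed in both directions, whereas with one such edge the statement is equivalent to the conjecture. The conjecture itself and its list version remain open.
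\end{abstract}

\section{Introduction}

An \DEF{oriented graph} is an orientation of a simple graph. A \DEF{$2$-colouring} of a digraph assigns one of two colours to each vertex so that no directed cycle is monochromatic. This note concerns the following problem of Neumann-Lara \cite{N}, which was also raised by \v{S}krekovski (see \cite{BFJKM}).

\begin{conjecture}
\label{conj:planar}
Every oriented planar graph has a $2$-colouring.
\end{conjecture}

Harutyunyan and Mohar \cite{HM} verified the conjecture, even for lists, when all directed cycles have length at least five. Li and Mohar \cite{LM} used Tutte paths to prove it when there is no directed triangle. Knauer and Valicov \cite{KV} checked it for graphs with at most 26 vertices, and disproved a dual generalization that does not assume planarity. The recent proof of Barnette's conjecture \cite{OAI} (see also \cite{Li}) splits every Eulerian triangulation into two induced forests, and so covers all orientations of these graphs. Bensmail, Harutyunyan and Le \cite{BHL} asked whether the list version of Conjecture \ref{conj:planar} holds.

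We do not settle Conjecture \ref{conj:planar} or its list version. We prove that several statements slightly stronger than the conjecture are false. Each of them would have been a natural candidate for an induction hypothesis.

A \DEF{signature} of a digraph $D$ is a map $\sigma$ from its arcs to $\ZZ$. Given $f\colon V(D)\to\ZZ$, call an arc $uv$ \DEF{active} if $f(u)+f(v)=\sigma(uv)$. We say that $f$ is a \DEF{$2$-colouring of $(D,\sigma)$} if no directed cycle consists of active arcs. For $\sigma=0$ this is the ordinary notion.

This is a special case of correspondence colouring, or DP-colouring. That notion was introduced by Dvo\v{r}\'ak and Postle \cite{DP} and extended to digraphs by Bang-Jensen, Bellitto, Schweser and Stiebitz \cite{BBSS}. Every vertex has $k$ colours, every arc carries a matching between the colours of its ends, and an arc is active if the colours chosen at its ends are matched. The \DEF{DP-dichromatic number} is the least $k$ such that, for all matchings, colours can be chosen so that the active arcs contain no directed cycle. It is at most three for oriented planar graphs, because each of their nonempty subgraphs has a vertex of indegree or outdegree at most two. Our main result shows that three colours may be needed.

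\begin{theorem}
\label{thm:main}
There are an orientation $D$ of an Eulerian plane triangulation on $24$ vertices and a signature $\sigma$ of $D$ with the following property. For every $f\colon V(D)\to\ZZ$, some clockwise directed cycle of length $3$ or $4$ consists of active arcs. In particular, the largest DP-dichromatic number of an oriented planar graph is three.
\end{theorem}

The corresponding signed version of the Four Colour Theorem was disproved by Kardo\v{s} and Narboni \cite{KN}.

A \DEF{feedback arc set} is a set of arcs meeting every directed cycle. A digraph is 2-colourable exactly when it has a feedback arc set whose underlying graph is bipartite, so one might hope to find such a set that is a forest. By Euler's formula, a forest has room for a third of the edges of a planar graph, so counting arcs does not rule this out.

The hope is also supported by Barnette's conjecture. Orient an Eulerian triangulation so that all faces are directed. A directed cycle then encloses unequal numbers of clockwise and anticlockwise faces, so it is crossed by every perfect matching of the dual. Hence the edges not crossed by a Hamiltonian cycle of the dual form a feedback arc set, and this set is a forest. For other orientations no such set need exist.

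\begin{corollary}
\label{cor:forest}
There is an orientation of an Eulerian triangulation in which no feedback arc set is a forest.
\end{corollary}

Our last result involves no signs. A \DEF{mixed graph} is a simple graph in which some edges are oriented and the remaining ones are \DEF{two-way}. A cycle of the graph is \DEF{directed} if it can be traversed in agreement with all its oriented edges, and 2-colourings are defined as before. A two-way edge is weaker than a digon, since its ends are allowed to receive the same colour.

\begin{theorem}
\label{thm:mixed}
There is a planar mixed graph with exactly two two-way edges that has no $2$-colouring. Moreover, Conjecture \ref{conj:planar} holds if and only if every planar mixed graph with at most one two-way edge has a $2$-colouring.
\end{theorem}

Two ingredients of the proofs come from earlier work. Inserting an octahedron to prevent a face from being monochromatic is a known device in this subject (see \cite{KV,St}); Lemma \ref{lem:path} is a signed form of it. The graph in Lemma \ref{lem:rooted} is a modification of the dual of Tutte's fragment \cite{Tu}, and the two directed 5-cycles needed there are modelled on the counterexample that Knauer and Valicov \cite{KV} derived from the Petersen graph.

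We prove Theorem \ref{thm:main} and its corollary in Section \ref{sec:signed}, and Theorem \ref{thm:mixed} in Section \ref{sec:mixed}.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:signed}

Let $abc$ be a triangular face of an oriented plane graph with signature $\sigma$, and suppose that $a\to b\to c$ is a directed path. The edge $ac$ may have either direction and either sign. To \DEF{guard} this path, insert three vertices $p,q,r$ in the face, together with the nine arcs of the paths
$$
b\to p\to a,\qquad c\to q\to b,\qquad c\to r\to a,\qquad p\to q\to r\to p .
$$
The six vertices span an octahedron. Put
$$
g(a)=\sigma(ab),\qquad g(c)=\sigma(bc),\qquad g(b)=g(p)=g(q)=g(r)=0,
$$
and give each new arc $uv$ the sign $g(u)+g(v)$. The \DEF{guard cycles} are the four directed cycles $abp$, $bcq$, $abcr$ and $pqr$. If the face is bounded, they all turn in the same sense as the triple $(a,b,c)$.

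\begin{lemma}
\label{lem:path}
If the path $a\to b\to c$ is guarded and both of its arcs are active under $f$, then one of the guard cycles consists of active arcs.
\end{lemma}

\begin{proof}
Put $f'=f+g$ on the six vertices. Every arc $uv$ of a guard cycle, including $ab$ and $bc$, has sign $g(u)+g(v)$. It is therefore active exactly when $f'(u)=f'(v)$. By assumption, $f'$ has a common value on $a,b,c$. If $p$, $q$ or $r$ has this value too, then all arcs of $abp$, $bcq$ or $abcr$, respectively, are active. Otherwise $f'$ is constant on $p,q,r$, and all arcs of $pqr$ are active.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start with the octahedron on vertices $x_0,\dots,x_5$, with indices modulo 6, whose edges are
$$
e_i=x_ix_{i+1}\qquad\text{and}\qquad r_i=x_ix_{i+2}.
$$
Its faces are $x_0x_2x_4$, which we take as the outer face, $x_1x_3x_5$, and the six triangles $F_i=x_ix_{i+1}x_{i+2}$. The edges of $F_i$ are $e_i$, $r_i$ and $e_{i+1}$.

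Orient the edges $e_i$ and $r_i$ so that they form the directed path
$$
P_i=
\begin{cases}
x_{i+1}\to x_i\to x_{i+2} & \text{if $i$ is even,}\\
x_{i+2}\to x_i\to x_{i+1} & \text{if $i$ is odd.}
\end{cases}
$$
Each edge is oriented exactly once. The path $P_i$ determines a direction of traversal of $F_i$. The traversals of $F_i$ and $F_{i+1}$ pass through their common edge $e_{i+1}$ in opposite directions, so all six turn in the same sense. After reflecting the drawing if necessary, they are all clockwise.

Give $e_0,e_2,e_4$ the sign 1 and the other nine arcs the sign 0. Then guard $P_i$ inside $F_i$ for every $i$, and let $(D,\sigma)$ be the result. It has $6+6\cdot3=24$ vertices. It is an Eulerian triangulation, because every new vertex has degree four and each insertion raises three old degrees by two. All guard cycles are clockwise.

Suppose that, for some $f\colon V(D)\to\ZZ$, no guard cycle consists of active arcs. For an arc $e=uv$, let $\alpha(e)=1$ if $e$ is active and $\alpha(e)=0$ otherwise. Thus
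$$
\alpha(e)\equiv f(u)+f(v)+\sigma(e)+1 \pmod 2 .
$$
Exactly one edge of $F_i$ has sign 1. Summing over the three edges of $F_i$, we see that $\alpha(e_i)+\alpha(r_i)+\alpha(e_{i+1})$ is even. By Lemma \ref{lem:path}, we also have $\alpha(e_i)+\alpha(r_i)\le1$. Together these facts give the equation of integers
$$
\alpha(e_{i+1})=\alpha(e_i)+\alpha(r_i).
$$
Adding the six equations yields $\sum_i\alpha(r_i)=0$, so none of the arcs $r_i$ is active. However, two of $x_0,x_2,x_4$ have the same value under $f$. The arc joining them is some $r_i$ and has sign 0, so it is active. This is a contradiction.

The last assertion of the theorem follows from the upper bound given in the introduction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:forest}]
Let $(D,\sigma)$ be as in Theorem \ref{thm:main}, and let $J$ be a set of arcs forming a forest. Working outwards from a root in each component, choose $f$ so that no arc of $J$ is active. Theorem \ref{thm:main} provides a directed cycle of active arcs, and this cycle avoids $J$.
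\end{proof}

\section{Proof of Theorem \ref{thm:mixed}}
\label{sec:mixed}

From now on all signs are 0, and the two colours are red and blue. Every oriented triangle contains a directed path of length two. To \DEF{guard a triangular face} is to guard such a path inside it. By Lemma \ref{lem:path}, a guarded face is not monochromatic in any 2-colouring. We will repeatedly use two consequences of this.
\begin{itemize}
\item[(i)] If a guarded face has a monochromatic edge, then its third vertex has the other colour.
\item[(ii)] If all faces around a vertex are guarded, then the cycle formed by its neighbours does not contain both a red edge and a blue edge.
\end{itemize}

\begin{lemma}
\label{lem:quad}
Let $abcd$ be a face of length four in an oriented plane graph, with arcs $a\to b$ and $c\to d$. Vertices and arcs can be added inside this face, keeping the graph plane and oriented, so that in no $2$-colouring are both $ab$ and $cd$ monochromatic.
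\end{lemma}

\begin{proof}
Insert a directed cycle $p_1p_2p_3p_4$. Join $p_1$ to $a,b$, join $p_2$ to $b,c$, join $p_3$ to $c,d$, and join $p_4$ to $d,a$. Inside the new cycle, add a vertex adjacent to all of $p_1,\dots,p_4$. Choose the directions
$$
b\to p_2\to c \qquad\text{and}\qquad d\to p_4\to a,
$$
orient the other new edges arbitrarily, and guard all the new faces. Note that
$$
C=a\,b\,p_2\,p_3\,p_4 \qquad\text{and}\qquad C'=c\,d\,p_4\,p_1\,p_2
$$
are directed cycles.

Consider a 2-colouring in which $ab$ and $cd$ are both monochromatic. We may assume that $a$ and $b$ are red. If $c$ and $d$ are red as well, then (i) makes the directed cycle $p_1p_2p_3p_4$ blue. Hence $c$ and $d$ are blue, and by (i), $p_1$ is blue and $p_3$ is red.

If $p_2$ and $p_4$ had different colours, the cycle $p_1p_2p_3p_4$ would contain both a red edge and a blue edge, contrary to (ii). If both are red, then $C$ is red. If both are blue, then $C'$ is blue. Each case is impossible.
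\end{proof}

The next lemma is the main step. It shows that the colour of a single arc can force a monochromatic directed path running parallel to that arc.

\begin{lemma}
\label{lem:rooted}
There is an oriented planar graph $H$ with an arc $x\to y$ such that every $2$-colouring of $H$ giving $x$ and $y$ the same colour has a monochromatic directed path of length four from $x$ to $y$.
\end{lemma}

\begin{proof}
Draw a hexagon $x\,u\,v\,y\,v'\,u'$ with the chord $xy$ inside it. This creates the faces $xyvu$ and $xyv'u'$. Outside the hexagon, add the edge $vv'$ so that $yvv'$ is a face, and add a vertex $q$ adjacent to $u,v,v',u'$. The remaining faces are $quv$, $qvv'$, $qv'u'$ and $xuqu'$. In the last of these, add a vertex $h$ adjacent to $x,u,q,u'$.

Choose the directions
$$
x\to y,\qquad x\to u'\to q\to u\to x,\qquad y\to v'\to q\to v\to y,
$$
$$
v\to u,\qquad v'\to u',
$$
and orient the remaining edges arbitrarily. Guard all triangular faces, and apply Lemma \ref{lem:quad} to the faces $xyvu$ and $xyv'u'$. Let $H$ be the resulting graph.

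Consider a 2-colouring of $H$ in which $x$ and $y$ are red. By Lemma \ref{lem:quad}, exactly one of $u,v$ is red, and exactly one of $u',v'$ is red. Since the face $yvv'$ is guarded, $v$ and $v'$ are not both red.

We claim that $q$ is red. Suppose that it is blue. Since $qvv'$ is guarded, $v$ and $v'$ are not both blue. So they have different colours, and therefore $u$ and $u'$ have different colours too. One of $u,u'$ then forms a red edge with $x$, while the other forms a blue edge with $q$. This contradicts (ii) at the vertex $h$, and the claim follows.

The red vertices among $u,v,u',v'$ are therefore $\{u,u'\}$, $\{u,v'\}$ or $\{v,u'\}$. In the first case the directed cycle $x\,u'\,q\,u$ is red, and in the second case the directed cycle $x\,y\,v'\,q\,u$ is red. Only the third case is possible, and there the path $x\to u'\to q\to v\to y$ is red.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
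Take a 5-cycle $w_1\dots w_5$ in the plane, with a vertex $s$ inside it and a vertex $t$ outside it, each adjacent to all five of its vertices. Choose the directions
$$
s\to w_i\to t\quad (i=1,2),\qquad t\to w_j\to s\quad (j=3,4),
$$
orient the other edges arbitrarily, and guard all faces. Attach two copies of the graph $H$ from Lemma \ref{lem:rooted}. Identify the arc $xy$ of one copy with the arc between $w_1$ and $w_2$, and the arc $xy$ of the other with the arc between $w_3$ and $w_4$. Gluing planar graphs along an edge preserves planarity. Finally, make $w_1w_2$ and $w_3w_4$ two-way, and call the resulting mixed graph $G$.

Suppose that $G$ has a 2-colouring. It is also a 2-colouring of the oriented graph we had before the last step. If one of the two-way edges were monochromatic, then together with the path from Lemma \ref{lem:rooted} it would form a monochromatic directed 5-cycle of $G$. So each two-way edge has one red end and one blue end.

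The cycle $w_1\dots w_5$ is odd, so it has a monochromatic edge. By (i), both $s$ and $t$ have the colour opposite to that of this edge, say red. Choose red vertices $w_i$ and $w_j$ with $i\in\{1,2\}$ and $j\in\{3,4\}$. Then $s\,w_i\,t\,w_j$ is a red directed cycle, a contradiction. This proves the first assertion.

For the second assertion, the statement about mixed graphs clearly contains Conjecture \ref{conj:planar}. Conversely, assume the conjecture, and let $G$ be a planar mixed graph with a single two-way edge. Orient this edge, and take two copies of the resulting oriented graph, with distinguished arcs $a\to b$ and $b'\to c$. Identify $b$ with $b'$ and add the arc $c\to a$. This gives an oriented planar graph, which has a 2-colouring by assumption.

The directed triangle $abc$ is not monochromatic, so in at least one copy the ends of the distinguished arc have different colours. No monochromatic cycle of that copy uses the distinguished edge. Its colouring is therefore a 2-colouring of $G$.
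\end{proof}

\end{document}
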